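\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\FD}{F^{\mathrm D}}
\newcommand{\FN}{F^{\mathrm N}}
\newcommand{\one}{\mathbf{1}}

\title{On the size of the feedback gain in Gaussian multi-hop networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern, Farnia and \"Ozg\"ur showed that every Gaussian unicast network has a
directed acyclic subnetwork whose capacity is within $3.3M$ bits of its own, where
$M$ is the total number of antennas. How large does this gap have to be? We determine
its order. Let $N$ be the number of nodes, let $m$ be the smaller of the total numbers
of transmit and of receive antennas, and put $L=\min\{N,m,M/m\}$. For $N\ge4$ and
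$m\ge5$ the worst-case gap is $\Theta(m\log L)$, and it is $(1+o(1))\,m\log L$ as
$L\to\infty$. In terms of $M$ alone, it lies between $0.18M$ and $0.77M$ for large $M$.
The upper bounds extend to multiple access and broadcast traffic, where they control
the loss summed over all users. We also show that there is no multiplicative version:
cycles can be worth an arbitrarily large factor in unicast capacity or in power.
\end{abstract}

\section{Introduction}
Feedback does nothing for the capacity of a memoryless point-to-point channel
\cite{Shannon}. In the two-user Gaussian multiple access and broadcast channels it buys
a bounded number of bits \cite{Ozarow,OzarowLeung}. In a multi-hop network no link is
labelled as feedback in advance, so the question has to be posed differently. Chern,
Farnia and \"Ozg\"ur \cite{CFO} proposed to compare a network with its directed acyclic
subnetworks. They proved that for unicast traffic one of these has capacity within
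$3.3M$ bits of the original, whatever the channel gains, where $M$ counts all transmit
and receive antennas. They also obtained a gap of $3.3M$ per user for multiple access
and of $O(M\log M)$ per user for broadcast.

Their proof preserves the cutset bound with independent inputs exactly, and the gap
comes entirely from approximating capacity by that bound. This leaves open whether the
gap reflects a real benefit of cycles. In this paper we ask for the smallest gap for
which their theorem is true.

Several later results bear on the question. Distributed decode--forward \cite{DDF}
comes within one bit per complex antenna of the cutset bound, and inserting it in the
argument of \cite{CFO} gives a gap of $M$. Coarser quantization improves the
approximation in structured networks \cite{KOE}. In particular, Ganguly, Hong and Kim
\cite{GHK} obtain gaps of the form $m\log(eM/m)$ for two-hop cloud radio access
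networks. In the other direction, the distance from capacity to the cutset bound can be
linear in the number of nodes, by a parallel-copies argument of Courtade and \"Ozg\"ur
\cite{CO} and a converse of Wu and \"Ozg\"ur \cite{WO}, since strengthened in
\cite{EGN}. These lower bounds concern the cutset bound and do not compare a network
with its subnetworks.

We prove upper and lower bounds on the gap that agree up to an absolute constant,
jointly in the numbers of nodes, transmit antennas and receive antennas. For large
networks in which one kind of antenna greatly outnumbers the other, the leading
constants agree as well. The upper bound applies the cycle-removal argument of
\cite{CFO} directly to a tuned achievable rate. Most of the work is in the lower bounds.
They use two dual diamond networks in which feedback provides the full array gain of $K$
relays, while every acyclic subnetwork gets only about the logarithm of that gain.

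Section~\ref{sec:main} states the results. The upper bounds are proved in
Sections~\ref{sec:unicast} and~\ref{sec:macbc} and the lower bounds in
Section~\ref{sec:lower}. Section~\ref{sec:discuss} describes what remains open.

\section{Model}\label{sec:model}
We use the model of \cite{CFO}. A network $G$ has a set $V$ of $N$ nodes. Node $v$ has
$t_v\ge1$ transmit and $r_v\ge1$ receive antennas and observes
\[
Y_v=\sum_{u\ne v}H_{vu}X_u+Z_v,
\]
where the $Z_v\sim\CN(0,I)$ are independent across nodes and time. Each node has an
average power constraint. By rescaling the gains we may give it any convenient value;
outside Section~\ref{sec:lower} node $v$ has power $t_v$. The link $(u,v)$ is present if
$H_{vu}\ne0$. A \emph{subnetwork} is obtained by setting some of the $H_{vu}$ to zero. It
is \emph{acyclic} if it has no directed cycle, including cycles of length two.

The traffic is one of the following.
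\begin{itemize}
\item Unicast: one message from $s$ to $d$, with capacity $C(G)$.
\item Multiple access: independent messages from nodes $s_i$ to $d$, with capacity
region $C(G)$.
\item Broadcast: independent messages from $s$ to nodes $d_i$, with capacity region
$C(G)$.
\end{itemize}
Write $t(S)=\sum_{v\in S}t_v$ and $r(S)=\sum_{v\in S}r_v$, and put
\[
t=t(V),\quad r=r(V),\quad M=t+r,\quad m=\min\{t,r\},\quad L=\min\{N,m,M/m\}.
\]
For unicast traffic, define the \emph{gap}
\[
\Delta(G)=\min_{\tilde G}|C(G)-C(\tilde G)|,
\]
where $\tilde G$ ranges over acyclic subnetworks. Let $\Delta^*(N,t,r)$ be the supremum
of $\Delta(G)$ over networks with at most $N$ nodes, at most $t$ transmit antennas and at
most $r$ receive antennas. Every actual network has $N\le m$; the entry $m$ in $L$ matters
only for $\Delta^*$. Theorems~\ref{thm:upper}--\ref{thm:mult} are stated in bits, with
$\log=\log_2$. Everything else is in nats.

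For disjoint $S,T\subseteq V$, let $H_{TS}$ be the channel matrix from $S$ to $T$. For
$a>0$ put
\[
f_a(G;S,T)=\ln\det\bigl(I+a^{-1}H_{TS}H_{TS}^*\bigr),\qquad f_a(G;S)=f_a(G;S,S^c).
\]
This is a mutual information with independent Gaussian inputs, and it is nondecreasing
and subadditive in each of $S$ and $T$. By the cutset bound, the total rate of the
messages going from $S$ to $S^c$ is at most
\[
\bar f(G;S)=\max_{Q\succeq0,\ \operatorname{tr}Q\le t(S)}
\ln\det\bigl(I+H_{S^cS}\,Q\,H_{S^cS}^*\bigr).
\]

\section{Main Results}\label{sec:main}
The first theorem replaces the bound $3.3M$ of \cite{CFO}.

\begin{theorem}\label{thm:upper}
Every Gaussian network with unicast traffic satisfies
\[
\Delta(G)\le\min\Bigl\{0.77\sum_{v\in V}\max\{t_v,r_v\},\ m\log(eL)\Bigr\}.
\]
\end{theorem}

The first term is at most $0.77M$, and it equals $0.77N=0.385M$ for single-antenna
nodes. The second is $o(M)$ whenever $m=o(M)$. For the lower bounds, say that $G$
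\emph{loses $x$ bits} if $C(\tilde G)\le C(G)-x$ for every acyclic subnetwork $\tilde G$.
Put
\[
\beta_K=K-(K-1)K^{-1/(K-1)},\qquad\text{so that}\quad 1<\beta_K<K,\quad \beta_K\le1+\ln K.
\]

\begin{theorem}\label{thm:lower}
Let $K\ge2$ and $k\ge1$ be integers, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] Some network with $N=K+2$, $t=Kk+K+1$ and $r=k+K+1$ loses
$k\log(K/\beta_K)-\epsilon$ bits.
\item[(b)] For each $1<\beta<K$, some network with $N=K+2$, $t=k+K+1$ and $r=Kk+K+1$
loses $k(1-1/\beta)\log(K/\beta)-\epsilon$ bits.
\item[(c)] Some network of $(2K+1)k+2$ single-antenna nodes loses
$k\log(K/\beta_K)-\epsilon$ bits.
\end{itemize}
\end{theorem}

Together these give the optimal order of the gap.

\begin{theorem}\label{thm:sharp}
For $N\ge4$ and $m\ge5$ we have $\Delta^*(N,t,r)=\Theta(m\log L)$, with absolute
constants. Moreover, uniformly in $N,t,r$,
\[
\Delta^*(N,t,r)=(1+o(1))\,m\log L\qquad\text{as }L\to\infty.
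\]
For large $M$, the worst gap among networks with $M$ antennas lies between $0.18M$ and
$0.77M$. For large $N$, the worst gap among networks of $N$ single-antenna nodes lies
between $0.10N$ and $0.77N$.
\end{theorem}

\begin{IEEEproof}
The upper bounds follow from Theorem~\ref{thm:upper}, because $m\log(eM/m)$ is
nondecreasing in $t$ and $r$ and no network has more than $m$ nodes. For the lower bounds,
use Theorem~\ref{thm:lower}(a) if $t\ge r$ and (b) otherwise.

The choice $K=2$, $k=\lfloor(m-3)/2\rfloor$, $\beta=\sqrt2$ gives $\Omega(m)$, which
suffices for bounded $L$. For large $L$ take $K=\lfloor L/\ln L\rfloor$, $k=m-K-1$ and
$\beta=\ln K$. Then $K+2\le N$ and $Kk+K+1\le Km\le M/2$, so the network is admissible.
Since $k=(1-o(1))m$, it loses $(1-o(1))m\log L$ bits.

Finally, $\log(4/\beta_4)>0.92$. With $K=4$, the network in (a) has $M=5k+10$ and the one
in (c) has $N=9k+2$. Other sizes are reached by adding unused antennas or nodes.
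\end{IEEEproof}

With several users, the gap is paid once in total rather than once per user.

\begin{theorem}\label{thm:macbc}
Let $G$ have multiple access or broadcast traffic, and let $(R_i)\in C(G)$. There are an
acyclic subnetwork $\tilde G$ and a tuple $(R_i')\in C(\tilde G)$ with $0\le R_i'\le R_i$
and
\[
\sum_i(R_i-R_i')\le\min\{0.77M,\ m\log(eL)\}.
\]
\end{theorem}

Unicast is a special case of both traffic types, so this order is also optimal. One might
hope instead for a bound free of the network size, in which cycles are worth at most a
constant factor in rate or in power. No such bound exists.

\begin{theorem}\label{thm:mult}
For every integer $K\ge2$ there is a unicast network of single-antenna nodes with
$C(G)\ge3/4$ in which every acyclic subnetwork has capacity at most $3/K$. If all powers
are multiplied by $\theta\ge1$, every acyclic subnetwork has capacity at most $3\theta/K$.
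\end{theorem}

The upper bounds use two published coding theorems. For $a>0$ define
\begin{align*}
\FD_a(G;S)&=f_a(G;S)-r(S^c)\ln(1+1/a),\\
\FN_a(G;S)&=f_{1+a}(G;S)-r(S)\ln(1+1/a).
\end{align*}

\begin{theorem}[Distributed decode--forward \cite{DDF}]\label{thm:ddf}
A broadcast rate tuple is achievable if $\sum_{d_i\notin S}R_i<\FD_a(G;S)$ for every
$S\ni s$ that omits at least one destination.
\end{theorem}

\begin{theorem}[Noisy network coding {\cite[Theorem 1]{NNC}}]\label{thm:nnc}
A multiple access rate tuple is achievable if $\sum_{s_i\in S}R_i<\FN_a(G;S)$ for every
nonempty $S\not\ni d$.
\end{theorem}

These are the Gaussian specializations with independent inputs $X_v\sim\CN(0,I)$ and
independent auxiliary noises $\hat Z_v\sim\CN(0,aI)$. In \cite{NNC} one takes
$\hat Y_v=Y_v+\hat Z_v$. For independent inputs, the bound of \cite{DDF} is
\[
I(X_S;U_{S^c}|X_{S^c})-\sum_{v\in S^c}I\bigl(U_v;(U_u)_{u\in S^c,\,u<v},X_V\,\big|\,X_v,Y_v\bigr).
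\]
With $U_v=\sum_uH_{vu}X_u+\hat Z_v$, the first term is $f_a(G;S)$, and each subtracted
term is at most $h(U_v-Y_v)-h(\hat Z_v)=r_v\ln(1+1/a)$. Remarks 2 and 3 of \cite{DDF}
discuss general variances and multiple antennas.

We combine these theorems with two propositions. The first is the cycle-removal statement
of \cite{CFO} with node weights added.

\begin{proposition}\label{prop:cycle}
Let $\mathcal L$ be a nonempty family of subsets of $V$ closed under union and
intersection. Let $F(G;S)=f_a(G;S)+w_0+\sum_{v\in S}w_v$ with fixed real weights. Then some
acyclic subnetwork $\tilde G$ satisfies
$\min_{S\in\mathcal L}F(\tilde G;S)=\min_{S\in\mathcal L}F(G;S)$.
\end{proposition}

\begin{proposition}\label{prop:approx}
Let $F_a$ be $\FD_a$ or $\FN_a$. For all channel gains and all $S\subseteq V$,
\begin{itemize}
\item[(i)] $\bar f(G;S)-F_{1.44}(G;S)\le0.53M$, and for $\FD$ the right side can be
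replaced by $0.53\sum_v\max\{t_v,r_v\}$;
\item[(ii)] $\bar f(G;S)-F_{r/t}(G;S)\le g(t,r):=t\ln(1+r/t)+r\ln(1+t/r)$.
\end{itemize}
\end{proposition}

Note that $0.53$ nats is less than $0.77$ bits. The function $g$ is increasing in both
arguments, and $g(t,r)\le m\ln(eM/m)$.

To bring in $N$, we discard redundant antennas. Suppose $r\le t$. The input $X_v$ acts
only through its projection on a subspace of dimension at most $r-r_v$, so we may assume
$t\le(N-1)r$. Suppose instead $t<r$. Outside a subspace of dimension at most $t-t_v$ the
output $Y_v$ is pure noise, so we may assume $r\le(N-1)t$. The same subspaces serve for all
subnetworks. A code for a reduced subnetwork is a code for the original one, and the
original obeys the cutset bound of the reduced one. Since we use only these two facts,
and $g((N-1)m,m)\le m\ln(eN)$, we may take the bound in (ii) to be $m\ln(eL)$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
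Choose $a$ as in whichever of (i) and (ii) gives the smaller bound $g_0$ for $\FD$. For a
subnetwork $G'$, let $\kappa(G')$ be the minimum of $\FD_a(G';S)$ over $S$ with $s\in S$
and $d\notin S$. Theorem~\ref{thm:ddf} and the cutset bound give
\[
\kappa(G')\le C(G')\le\kappa(G')+g_0.
\]
Proposition~\ref{prop:cycle} gives an acyclic $\tilde G$ with $\kappa(\tilde G)=\kappa(G)$.
Thus $C(G)$ and $C(\tilde G)$ lie in the same interval of length $g_0$.
\end{IEEEproof}

\section{Unicast Networks}\label{sec:unicast}
This section proves the two propositions. A link $(u,v)$ \emph{leaves} $S$ if $u\in S$ and
$v\notin S$. As in \cite{CFO}, we rely on two properties of $F$.
\begin{enumerate}
\item Deleting a link that does not leave $S$ does not change $F(G;S)$.
\item $F(G;\cdot)$ is submodular, because $f_a(G;\cdot)$ is \cite[Theorem 1]{PE}.
\end{enumerate}

\subsection{Removing cycles}
The argument is a condensed form of the one in \cite{CFO}. Consider a cycle with links
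$e_j=(v_j,v_{j+1})$, indexed cyclically, of length at least two. Let $F_j$ be the function
$F$ after $e_j$ is deleted, and let $\kappa$ and $\kappa_j$ be the minima of $F$ and $F_j$ on
$\mathcal L$. It suffices to find $j$ with $\kappa_j=\kappa$, since we can then delete $e_j$
and repeat. Suppose there is none. By Property 1, if $\kappa_j<\kappa$ then $e_j$ leaves
every minimizer of $F_j$.

\paragraph*{Case (a)} Some $\kappa_j$ exceeds $\kappa$. Let $S$ minimize $F$. Then $e_j$
leaves $S$, so some link $e_i$ of the cycle enters $S$. We have $F_i(S)=\kappa$, hence
$\kappa_i<\kappa$. Let $S_i$ minimize $F_i$. As $v_i\notin S$ and $v_{i+1}\in S$, the link
$e_i$ leaves neither $S\cap S_i$ nor $S\cup S_i$. Submodularity of $F_i$ gives
\[
\kappa+\kappa_i\ge F(S\cap S_i)+F(S\cup S_i)\ge2\kappa,
\]
a contradiction.

\paragraph*{Case (b)} Every $\kappa_j$ is less than $\kappa$. Let $S_j$ be the largest
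minimizer of $F_j$, which exists by submodularity. Then $v_j\in S_j\setminus S_{j-1}$.
Delete both $e_{j-1}$ and $e_j$. The resulting function agrees with $F_{j-1}$ on sets that
omit $v_j$, and with $F_j$ on sets that contain $v_j$. Its submodularity gives
\[
\kappa_{j-1}+\kappa_j\ge F_{j-1}(S_{j-1}\cap S_j)+F_j(S_{j-1}\cup S_j)
\ge\kappa_{j-1}+F_j(S_{j-1}\cup S_j).
\]
So $S_{j-1}\cup S_j$ minimizes $F_j$, and therefore $S_{j-1}\subsetneq S_j$. This cannot hold
all the way around a cycle, and Proposition~\ref{prop:cycle} follows.

\subsection{Approximating the cut values}
By water-filling, the optimal $Q$ in $\bar f$ is diagonal in the right singular basis of
$H_{S^cS}$. Let $\sigma_j$ be the nonzero squared singular values and $p_j$ their powers.
For $b>0$, let $q$ be the number of $j$ with $bp_j>1$, so that $q\le\min\{t(S),r(S^c)\}$.
By concavity of the logarithm,
\[
\bar f-f_b=\sum_j\ln\frac{1+\sigma_jp_j}{1+\sigma_j/b}
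\le\sum_{j:\,bp_j>1}\ln(bp_j)\le q\ln\frac{b\,t(S)}q,
\]
where the last expression is $0$ if $q=0$. Taking $b=a$ and $b=1+a$ gives, for the
respective values of $q$,
\begin{align*}
\bar f-\FD_a&\le q\ln\frac{a\,t(S)}q+r(S^c)\ln(1+1/a),\\
\bar f-\FN_a&\le q\ln\frac{(1+a)t}q+(r-q)\ln(1+1/a)=q\ln\frac{at}q+r\ln(1+1/a).
\end{align*}
For (i), use $q\ln(x/q)\le x/e$ and note that $a/e$ and $\ln(1+1/a)$ are both below $0.53$
at $a=1.44$. Also $t(S)+r(S^c)\le\sum_v\max\{t_v,r_v\}$. For (ii), put $a=r/t$ and use
$q\ln(r/q)\le q\ln(1+r/q)\le t\ln(1+r/t)$. This proves Proposition~\ref{prop:approx}.

\section{Multiple Access and Broadcast Networks}\label{sec:macbc}
We prove Theorem~\ref{thm:macbc} for both traffic types together.
\begin{itemize}
\item For multiple access, let $V_0=V\setminus\{d\}$ and $\Psi(G;B)=\FN_a(G;B)$.
\item For broadcast, let $V_0=V\setminus\{s\}$ and $\Psi(G;B)=\FD_a(G;V\setminus B)$.
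\end{itemize}
In both cases $\Psi(G;\cdot)$ is submodular on subsets of $V_0$ and vanishes at
$\emptyset$. Let $R(B)$ be the total rate of the users located in $B$. Choose $a$ to give the
smaller bound $g_0$ in Proposition~\ref{prop:approx}. By the cutset bound,
$\Psi(G;B)-R(B)\ge-g_0$ for all $B\subseteq V_0$. Proposition~\ref{prop:cycle} gives an
acyclic $\tilde G$ with
\begin{equation}\label{eq:slack}
\Psi(\tilde G;B)-R(B)\ge-g_0\qquad\text{for all }B\subseteq V_0.
\end{equation}

Let $B_0$ be the largest minimizer of $\Psi(\tilde G;\cdot)$. Switch off the nodes of $B_0$,
and call the network on the remaining nodes $\hat G$. For $B\subseteq V_0\setminus B_0$,
subadditivity and monotonicity of $f_a(\tilde G;\cdot,\cdot)$ give
\[
\Psi(\hat G;B)\ge\psi(B):=\Psi(\tilde G;B\cup B_0)-\Psi(\tilde G;B_0).
\]
The function $\psi$ is submodular, and it is positive on nonempty sets by the choice of
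$B_0$.

Take a coordinatewise maximal $R'$ with $0\le R'\le R$ that vanishes on $B_0$ and satisfies
$R'(B)\le\psi(B)$ for all $B\subseteq V_0\setminus B_0$. By Theorem~\ref{thm:ddf}
or~\ref{thm:nnc} applied to $\hat G$, the tuple $(1-\epsilon)R'$ is achievable for every
$\epsilon\in(0,1)$. Hence $R'\in C(\tilde G)$.

We finish with the usual polymatroid argument. The union $B_1$ of all sets with
$R'(B)=\psi(B)$ is again such a set. By maximality, it contains every user outside $B_0$
whose rate was reduced. Using \eqref{eq:slack},
\[
R(V_0)-R'(V_0)=R(B_0\cup B_1)-\psi(B_1)\le g_0+\Psi(\tilde G;B_0)\le g_0.
\]
This proves Theorem~\ref{thm:macbc}.

\section{Networks That Need Feedback}\label{sec:lower}
Call a link \emph{strong} if its gain is chosen after all other parameters and is as large
as we need. A strong link can deliver any finite rate in an arbitrarily small fraction of
the time, while the rest of the network is silent. It can therefore share antennas with
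other links at negligible cost in rate.

Fix $K$ and $k$, and let $A$ be large. Throughout, $o(1)$ refers to $A\to\infty$. The three
networks of Theorem~\ref{thm:lower} are as follows.
\begin{itemize}
\item $G_{\rm a}$ has $K$ relays, each with $k$ transmit antennas of total power $kA$ and one
receive antenna. The destination observes $Y=\sum_iX_i+Z\in\mathbb C^k$. The source has $K$
transmit antennas, and the $i$th is heard only by relay $i$. With the source power split
equally, each of these links has capacity $c_{\rm a}=\frac kK\ln(K^2A)$. The single transmit
antenna of $d$ has a strong link to every relay.

\item $G_{\rm b}$ has a source with $k$ transmit antennas of total power $kA$. Each of $K$
relays observes $Y_i=X+Z_i\in\mathbb C^k$. The single transmit antenna of relay $i$ is heard
by the $i$th of the $K$ receive antennas of $d$, over a link of capacity
$c_{\rm b}=\frac kK\ln(KA)$. It also has a strong link to the single receive antenna of $s$.

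\item $G_{\rm c}$ is a single-antenna version of $G_{\rm a}$. Besides $s$ and $d$ it has nodes
$u_{ji},v_{ji},w_j$ for $j\le k$ and $i\le K$. The link $(u_{ji},v_{ji})$ has capacity
$c_{\rm a}/k$. The nodes $v_{j1},\dots,v_{jK}$ have power $A$ and unit gain to $w_j$. The links
$(s,u_{ji})$, $(w_j,v_{ji})$ and $(w_j,d)$ are strong.
\end{itemize}
Adding an unused receive antenna at $s$ in $G_{\rm a}$ and an unused transmit antenna at $d$ in
$G_{\rm b}$ gives the stated counts.

\subsection{Rates with feedback}
The codes below are high-SNR forms of known linear feedback codes
\cite{Ozarow,OzarowLeung,Kramer,AMF}. We give the details because our feedback has finite
rate.

\begin{lemma}\label{lem:fb}
$C(G_{\rm a})$ and $C(G_{\rm c})$ are at least $k\ln(K^2A)-o(1)$, and
$C(G_{\rm b})\ge k\ln(KA)-o(1)$.
\end{lemma}

\begin{IEEEproof}
We split the message into $K$ parts, one for each relay, and code separately on each of the
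$k$ scalar channels. Let $\omega$ be a primitive $K$th root of unity and let $\alpha>1$. Put
\[
\lambda_i=\alpha\omega^i,\quad\Lambda=\operatorname{diag}(\lambda_i),\quad
\Gamma=\Lambda(I-K^{-1}\one\one^T),\quad \xi_j=(\omega^{ij})_{i=1}^K.
\]
Then $\Gamma\xi_j=\alpha\xi_{j+1}$ for $1\le j<K$, and $\Gamma\xi_K=0$. Hence $\Gamma^K=0$ and
$\Gamma^{j-1}\Lambda\one=\alpha^j\xi_j$ for $1\le j\le K$. Let $\Theta_1,\dots,\Theta_K$ be
independent complex Gaussians with a small fixed variance. We describe an inner code of
length $b$, first with perfect feedback.

In the multiple access channel, relay $i$ sends $X_{i,1}=\Theta_i$ and then
$X_{i,\ell+1}=\lambda_i(X_{i,\ell}-Y_\ell/K)$. The vector of inputs satisfies
$X_{\ell+1}=\Gamma X_\ell-K^{-1}\Lambda\one Z_\ell$, so
\[
X_\ell=\Gamma^{\ell-1}\Theta-\frac1K\sum_{j=1}^{\min\{K,\ell-1\}}\alpha^j\xi_jZ_{\ell-j}.
\]
Choose $\alpha$ with $\sum_{j=1}^K\alpha^{2j}=K^2(A-1)$. Every input then has power below $A$.
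The receiver computes
\[
\hat\Theta_i=\frac1K\sum_{\ell=1}^b\lambda_i^{1-\ell}Y_\ell=\Theta_i-\lambda_i^{-b}X_{i,b+1}.
\]

In the broadcast channel, the source keeps a state with $\theta_1=\Theta$ and
$\theta_{i,\ell+1}=\lambda_i\theta_{i,\ell}+Y_{i,\ell}$, and sends
$X_\ell=-K^{-1}\one^T\Lambda\theta_\ell$. Then $\theta_{\ell+1}=\Gamma^T\theta_\ell+Z_\ell$, where
$Z_\ell$ is now the vector of relay noises. The state has bounded variance, and the noise part
of $X_\ell$ is $-K^{-1}\sum_j\alpha^j\xi_j^TZ_{\ell-j}$. Choose $\alpha$ with
$\sum_{j=1}^K\alpha^{2j}=K(A-1)$, so that the power is again below $A$. Relay $i$ computes
\[
\hat\Theta_i=-\sum_{\ell=1}^b\lambda_i^{-\ell}Y_{i,\ell}=\Theta_i-\lambda_i^{-b}\theta_{i,b+1}.
\]

Now let each receiver round its outputs to a fine grid and use the rounded values
throughout. This adds a uniformly small term to each noise sample. The identities remain
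valid, and the powers remain below $A$. Run many inner blocks in parallel. The rounded outputs
of each step have bounded second moments, so they can be described at a finite rate and
returned over the strong links with vanishing error probability.

In both channels the mean square error of $\hat\Theta_i$ is $O(\alpha^{-2b})$ as $b\to\infty$.
Thus $I(\Theta_i;\hat\Theta_i)\ge2b\ln\alpha-O(1)$. Independent Gaussian outer codebooks, decoded
separately, achieve every rate below $2\ln\alpha$ per relay and scalar channel. The sum
$2K\ln\alpha$ is $\ln(K^2A)-o(1)$ in the first case and $\ln(KA)-o(1)$ in the second. The links
of capacity $c_{\rm a}$, $c_{\rm a}/k$ and $c_{\rm b}$ carry the corresponding message parts.
\end{IEEEproof}

\subsection{Acyclic subnetworks of $G_{\rm a}$ and $G_{\rm c}$}
Without feedback, the relays can beamform only if the source spends rate on making their
inputs dependent. We measure dependence by the total correlation
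$I^*(X)=D(P_X\,\|\,P_{X_1}\times\dots\times P_{X_K})$.

Bounding $I^*$ through a noisier copy of the output is a technique of Ozarow. It was applied to
diamond networks in \cite{KLC} and to $K$ relays in \cite{SKS}. The range in which \cite{SKS}
determines the capacity includes our operating point for $K\le4$ but not for larger $K$. To
cover every $K$, we integrate over the noise level in place of using the entropy power
inequality.

\begin{lemma}\label{lem:mac}
Fix $1<\beta<K$. Let $X_1,\dots,X_K\in\mathbb C^D$ satisfy $\E\|X_i\|^2\le DA$, and let
$Z\sim\CN(0,I)$ be independent of them. If $I(X;\sum_iX_i+Z)\ge D\ln(K\beta A)$, then
\[
\frac{I^*(X)}D\ge(K-1)\ln\frac{K-1}{K-\beta}-\ln\beta-o(1),
\]
uniformly in $D$ and in the law of $X$.
\end{lemma}

\begin{IEEEproof}
Put $\Sigma=\sum_iX_i$, $Y_\gamma=\sqrt\gamma\,\Sigma+Z$ and $\Phi(\gamma)=I(\Sigma;Y_\gamma)/D$.
Let $D\mu(\gamma)$ be the minimum mean square error of $\Sigma$ given $Y_\gamma$, and let
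$D\mu_i(\gamma)$ be the same error given $(Y_\gamma,X_i)$. The I-MMSE identity \cite{GSV} states
that $\Phi'=\mu$. Applied conditionally on $X_i$, it gives
$I(X_i;Y_\gamma)=D\int_0^\gamma(\mu-\mu_i)$. Conditional total correlation is nonnegative, so
\begin{equation}\label{eq:tc}
I^*(X)\ge\sum_iI(X_i;Y_\gamma)-I(X;Y_\gamma)=D\int_0^\gamma\Bigl(\sum_i(\mu-\mu_i)-\mu\Bigr).
\end{equation}

Let $\tilde X_i=X_i-\E[X_i|Y_\gamma]$ and $\tilde\Sigma=\sum_i\tilde X_i$. For every real $x$ we
have $D\mu_i\le\E\|\tilde\Sigma-x\tilde X_i\|^2$. Summing over $i$ and optimizing $x$ gives
\[
\sum_i(\mu-\mu_i)\ge\frac{D\mu^2}{\sum_i\E\|\tilde X_i\|^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_i\E\|\tilde X_i\|^2\le KDA-\frac1K\E\bigl\|\E[\Sigma|Y_\gamma]\bigr\|^2
\le D\Bigl(KA-\frac{\mu(0)-\mu(\gamma)}K\Bigr).
\]

We next bound $\mu$ in terms of $\Phi$. Observing $Y_{\gamma+\delta}$ is equivalent to observing
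$Y_\gamma$ and an independent measurement of $\Sigma$ at SNR $\delta$. Linear estimation from that
measurement gives $\mu(\gamma+\delta)\le\mu(\gamma)/(1+\delta\mu(\gamma))$. Integrating,
\[
\Phi(\gamma+\delta)-\Phi(\gamma)\le\ln(1+\delta\mu(\gamma)).
\]
Put $y=K\beta A$, so that $\Phi(1)\ge\ln y$. For $0\le\gamma\le1$ the last two inequalities give
\[
\mu(\gamma)\ge ye^{-\Phi(\gamma)}-1,\qquad
\mu(\gamma)\le\frac{\mu(0)}{1+\gamma\mu(0)}\le\mu(0)e^{-\Phi(\gamma)}.
\]
In particular $\mu(0)\ge y-1$, and hence $\mu(0)-\mu(\gamma)\ge(y-1)(1-e^{-\Phi(\gamma)})$.

Define $\varphi>0$ by $e^{-\varphi}=\frac{K-\beta}{\beta(K-1)}$. For large $A$ there is
$\gamma\le1$ with $\Phi(\gamma)=\varphi$. Insert the bounds above in \eqref{eq:tc} and substitute
$u=\Phi$, for which $du=\mu\,d\gamma$. This yields
\[
\frac{I^*(X)}D\ge\int_0^\varphi\left(\frac{ye^{-u}-1}{KA-(y-1)(1-e^{-u})/K}-1\right)du.
\]
The right side depends only on $K,\beta,A$. As $A\to\infty$ it tends to
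\[
-K\ln\Bigl(1-\frac\beta K(1-e^{-\varphi})\Bigr)-\varphi=(K-1)\ln\frac{K-1}{K-\beta}-\ln\beta.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}(a) and (c)]
Consider a reliable code of length $n$ and rate $R$ for an acyclic subnetwork of $G_{\rm a}$. A
relay that still hears $d$ has lost its only outgoing link. Set $X_i=0$ for every relay without
an outgoing link. Each remaining input sequence $X_i\in\mathbb C^{nk}$ depends only on what relay
$i$ receives from the source.

Let $U$ be the source's input sequence. The $X_i$ are conditionally independent given $U$. By
concavity in the power allocation, $\sum_iI(U;X_i)\le nKc_{\rm a}$. Therefore
\[
I(U;X)+I^*(X)=\sum_iI(U;X_i)\le nk\ln(K^2A).
\]
By Fano's inequality, both $I(U;X)$ and $I(X;Y)$ are at least $n(R-\epsilon_n)$, where
$\epsilon_n\to0$.

Fix $\beta\in(\beta_K,K)$ and suppose $R>k\ln(K\beta A)$. Lemma~\ref{lem:mac} with $D=nk$ gives
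\[
(K-1)\ln\frac{K-1}{K-\beta}\le\ln K+o(1).
\]
The left side is strictly increasing in $\beta$ and equals $\ln K$ at $\beta_K$, so this is false
for large $A$. Hence every acyclic subnetwork has capacity at most $k\ln(K\beta A)$. Comparing
with Lemma~\ref{lem:fb} and taking $\beta$ close to $\beta_K$ proves (a).

In $G_{\rm c}$, a node $v_{ji}$ that hears $w_j$ has likewise lost its only outgoing link. Let $U$
collect the inputs of all the $u_{ji}$, let $X_i$ collect those of $v_{1i},\dots,v_{ki}$, and let
$Y$ collect the outputs of the $w_j$. The message affects $d$ only through $Y$, so the same
argument proves (c).
\end{IEEEproof}

\subsection{Acyclic subnetworks of $G_{\rm b}$}
Here the relays can combine their observations only by spending rate on describing noise. We use
Borell's reverse hypercontractive inequality \cite{Borell}, which Liu and \"Ozg\"ur \cite{LO}
introduced into relay converses. For independent $Z,Z'\sim\CN(0,I)$, a positive function $h$ and
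$0<\eta<1$, put $T_\eta h(z)=\E h(\eta z+\sqrt{1-\eta^2}\,Z)$. The case we need is
\begin{equation}\label{eq:borell}
\E\ln T_\eta h(Z')\ge\frac1p\ln\E h(Z)^p,\qquad p=1-\eta^2.
\end{equation}

\begin{lemma}\label{lem:bc}
Let $\beta>1$, $Y=X+Z$ and $Y'=X+Z'/\sqrt\beta$, where $X,Z,Z'$ are independent. Let $J$ be
generated from $Y$ alone, with a bounded positive density $\pi(j|y)$. Then
\[
I(X;J|Y')\le\frac{I(Y;J|X)}{\beta-1}.
\]
\end{lemma}

\begin{IEEEproof}
Take $\eta=1/\sqrt\beta$ and $p=1-1/\beta$. The density of $J$ given $X=x$ is
$\pi_0(j|x)=\E\pi(j|x+Z)$. Define the trial density $\pi_1(j|y')=\E\pi(j|y'+\sqrt p\,Z)$. Then
\[
I(X;J|Y')\le\E\ln\frac{\pi_0(J|X)}{\pi_1(J|Y')}.
\]
Condition on $(X,J)=(x,j)$, and put $h(z)=\pi(j|x+z)/\pi_0(j|x)$. This is the conditional density
of $Z$ relative to its Gaussian law. The noise $Z'$ is still standard Gaussian, and the ratio
above equals $1/T_\eta h(Z')$. By \eqref{eq:borell} and Jensen's inequality, with Gaussian
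expectations throughout,
\[
-\E\ln T_\eta h\le-\frac1p\ln\E[h\cdot h^{p-1}]\le\frac{1-p}p\,\E[h\ln h].
\]
The average of $\E[h\ln h]$ over $(x,j)$ is $I(Y;J|X)$, and $(1-p)/p=1/(\beta-1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}(b)]
Consider a reliable code of length $n$ and rate $R$ for an acyclic subnetwork of $G_{\rm b}$. Let
$\mathcal I$ be the set of relays that still hear $s$. None of them has a link to $s$. Let
$X\in\mathbb C^{nk}$ be the source's input sequence, and let $J_i$ be the sequence received at the
$i$th antenna of $d$.

Let $\Omega$ collect the noise at $s$, at the relays outside $\mathcal I$, and at their antennas
of $d$. Then $X$ is a function of the message $W$ and $\Omega$, and the $J_i$ with
$i\notin\mathcal I$ are functions of $\Omega$. The other $J_i$ are independent of each other and
of $(W,\Omega)$ given $X$. Fano's inequality gives
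\[
n(R-\epsilon_n)\le I(W;J_{\mathcal I}|\Omega)\le I(X;J_{\mathcal I}).
\]

Put $\delta=\sum_{i\in\mathcal I}I(Y_i;J_i|X)$. For $i\in\mathcal I$ we have
$I(X;J_i)+I(Y_i;J_i|X)=I(Y_i;J_i)\le nc_{\rm b}$. By conditional independence,
\begin{equation}\label{eq:b1}
I(X;J_{\mathcal I})\le\sum_{i\in\mathcal I}I(X;J_i)\le nk\ln(KA)-\delta.
\end{equation}
Each $J_i$ is a function of $Y_i$ plus independent Gaussian noise, so Lemma~\ref{lem:bc} applies.
With a single auxiliary output $Y'$,
\begin{equation}\label{eq:b2}
I(X;J_{\mathcal I})\le I(X;Y')+\sum_{i\in\mathcal I}I(X;J_i|Y')
\le nk\ln(1+\beta A)+\frac\delta{\beta-1}.
\end{equation}
Add $1/\beta$ times \eqref{eq:b1} to $1-1/\beta$ times \eqref{eq:b2}. The terms in $\delta$ cancel,
leaving
\[
R\le k\ln(KA)-k\Bigl(1-\frac1\beta\Bigr)\ln\frac{KA}{1+\beta A}.
\]
Lemma~\ref{lem:fb} completes the proof.
\end{IEEEproof}

\subsection{An unbounded multiplicative gain}
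\begin{IEEEproof}[Proof of Theorem~\ref{thm:mult}]
Take a complete $K$-ary tree of height $p=\lceil K\ln K\rceil+1$, with the leaves at level $0$ and
the root $d$ at level $p$. All nodes have one antenna of each kind and unit power. The source is a
further node, with a strong link to every leaf. Any two siblings are joined by strong links in both
directions. Each node at level $j\ge1$ hears each of its children with gain $\sqrt{A_j}$, where
\[
\ln(1+K^2A_j)=c_j:=K^{j-p}\ln2.
\]
Since $c_j\le\ln2$, we have $A_j\le2c_j/K^2$.

Let each node at level $j\ge1$ decode its own part of the message, at a rate just below $c_j$.
Siblings exchange their parts over the strong links, obtaining a common message of rate just below
$Kc_j=c_{j+1}$. They then send the same codeword to their parent, which receives it at SNR
$K^2A_{j+1}$. Each node knows this codeword and subtracts its siblings' transmissions. The leaves
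obtain their common messages from $s$. Thus $C(G)$ can be made arbitrarily close to one bit.

Given an acyclic subnetwork, we build a cut $S$ from the root down. Start with $s\in S$ and
$d\notin S$. If a node outside $S$ is at level $j\ge2$, acyclicity gives it a child with no
surviving link to a sibling. Put that child and its whole subtree in $S$, and leave the other $K-1$
children outside. If a node outside $S$ is at level $1$, put all its children in $S$.

No strong link leaves $S$. At level $j\ge1$ there are $(K-1)^{p-j}$ nodes outside $S$. Each hears at
most one node of $S$ if $j\ge2$, and at most $K$ if $j=1$. The cutset bound is therefore at most
\[
(K-1)^{p-1}c_1+\sum_{j=2}^p(K-1)^{p-j}A_j
\le\Bigl(\bigl(1-\tfrac1K\bigr)^{p-1}+\frac2K\Bigr)\ln2\le\frac3K\ln2.
\]
Multiplying all powers by $\theta\ge1$ multiplies this bound by at most $\theta$.
\end{IEEEproof}

\section{Concluding Discussion}\label{sec:discuss}
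The gap in the theorem of \cite{CFO} reflects a real benefit of cycles. It is of order $m\log L$ in
the worst case, and it cannot be replaced by a constant factor in rate or power. Nor can it be
bounded in terms of the amount of feedback hardware. With $K=4$, the network $G_{\rm a}$ has six
nodes and all its feedback comes from one transmit antenna, yet that antenna is worth more than
$0.18M$ bits for large $M$.

We have not determined the leading constant when $L$ is bounded. In particular, the best
coefficient of $M$ is only confined to $[0.18,0.77]$. Raising the lower end requires a different
network or a better converse for $G_{\rm b}$, since the Marton-type scheme of \cite{SKS} matches our
converse for $G_{\rm a}$ as $A\to\infty$. Without its feedback links, $G_{\rm b}$ is a diamond network
with a Gaussian broadcast first hop, whose capacity is open even for two relays \cite{WOPS,GLL}.

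\end{document}
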